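\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\sub}{\mathrm{sub}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{finrem}[lemma]{Final Remark}

\begin{document}
\title[The De Rham Theorem with the Fewest Logarithms]{On the De Rham Theorem with the Least Possible Number of Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact globally subanalytic $C^p$-manifold the de Rham theorem holds for globally subanalytic forms of every finite regularity $q<p$: no logarithms are needed. More generally, an exact constructible form of degree at most $\ell$ in the logarithms has a primitive of the same regularity whose degree in the logarithms is at most $\ell$ if the manifold is compact, and at most $\ell+1$ otherwise. The second bound is attained on every non-compact manifold. This sharpens the constructible de Rham theorem of Huber, Kaiser and Oswal.
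\end{abstract}
\maketitle

\section*{Introduction}

A primitive of a globally subanalytic form need not be globally subanalytic, as $dx/x$ on $(0,1)$ shows. Huber, Kaiser and Oswal \cite{HKO} therefore work with the constructible functions of Cluckers and Miller \cite{CM}, which are polynomials in globally subanalytic functions and their logarithms. For a globally subanalytic $C^p$-manifold $X$ and finite $q<p$, they prove that the constructible $C^q$-forms with $C^q$-differential compute singular cohomology \cite[Theorem 6.4]{HKO}. Their proof integrates repeatedly, and each integration can introduce a further logarithm. We determine how many logarithms are needed.

Call the degree of a form in the logarithms its \emph{log-degree}. Our main result, Theorem~\ref{main}, says the following for every finite $q<p$.
\begin{enumerate}
\item Every cohomology class is represented by a globally subanalytic form.
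\item If $X$ is compact, an exact form of log-degree $\le\ell$ has a primitive of log-degree $\le\ell$.
\item If $X$ is not compact, such a form has a primitive of log-degree $\le\ell+1$. This is optimal for every such $X$, every $\ell$, and forms of every degree $1,\dots,\dim X$.
\end{enumerate}
Taking the union over $\ell$ recovers the theorem of \cite{HKO}. Taking $\ell=0$ shows that \emph{the globally subanalytic de Rham complex computes singular cohomology if and only if $X$ is compact}.

For compact analytic manifolds and analytic forms this is \cite[Remark 6.7]{HKO}. The argument there rests on the fact that such forms are automatically globally subanalytic, and it does not extend to finite regularity. The closest earlier statement known to us is due to Brasselet and Teissier \cite{BT}. They state that a continuous subanalytic form which is exact on the non-singular fibres of a proper triangulable map has a subanalytic relative primitive. For a constant map this concerns the case $q=\ell=0$ of (2). We do not use their statement. Fibrewise primitives call for caution: those of the continuous form $x^2(x^2+y^2)^{-1/2}dy$ along the lines $x=\mathrm{const}$ are not subanalytic near the origin. Other related theories enlarge the class of coefficients, to bounded stratified forms in \cite{SV} and to constructible forms of decreasing regularity in \cite{LYZ}.

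The heart of the matter is a Poincar\'e lemma that preserves both log-degree and regularity. The usual homotopy operator produces logarithms even from continuous forms. Moreover, subanalytic primitives cannot gain a derivative (Example~\ref{nogain}), so multiplying them by cut-off functions on small scales destroys their regularity. We integrate only at generic points, along monomial flows, and over short segments. The resulting primitives are then glued by pull-backs, in the manner of the fragmentation of an isotopy. This costs neither logarithms nor derivatives.

Section 1 fixes the setting, and Section 2 contains basic facts on constructible functions. Section 3 constructs primitives at generic points, and Section 4 controls their derivatives. The Poincar\'e lemma is proved in Section 5 and the global results in Section 6.

\section{Setting}

\subsection{Notations and Preliminaries}
From now on \emph{subanalytic} means globally subanalytic. The letters $c,C$ denote positive real constants, and $\dist(z,\emptyset)=\infty$. We use cell decomposition \cite{vdD} freely, together with two further facts.

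\smallskip\noindent\textbf{(P)} \emph{Preparation} (\cite{LR1}; see \cite[Section 2]{CM}). Write $z=(z',z_n)$. The common domain of finitely many subanalytic functions can be partitioned into finitely many subanalytic graphs and bands over subsets of $\R^{n-1}$, with the following property. Each band has a subanalytic \emph{centre} $\vartheta(z')$, whose graph misses the band, such that with $u=|z_n-\vartheta(z')|$ each of the functions has the form
\[
A(z')\,u^{\alpha}\,F\bigl(b(z'),\,b_+(z')u^{1/N},\,b_-(z')u^{-1/N}\bigr).
\]
Here $\alpha\in\mathbb Q$, $N\in\mathbb N$, and $A,b_\pm$ and the tuple $b$ are subanalytic. The arguments of $F$ are bounded, and $F$ is analytic and nowhere zero near the closure of their range.

\smallskip\noindent\textbf{(L)} \emph{Lipschitz graphs.} A subanalytic subset of $\R^n$ of dimension $\le i$ lies in a finite union of sets each of which, after a permutation of the coordinates, is the graph of a subanalytic Lipschitz map $\R^i\to\R^{n-i}$. To see this, partition the set into graphs with bounded derivative over coordinate planes. Partition their bases into pieces on which the inner and Euclidean distances are comparable \cite{Ku}. Then extend the resulting Lipschitz maps by McShane's formula.

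\subsection{Differential forms}
Fix $q\in\mathbb N_0$ and a subanalytic $C^p$-manifold $X$ with $q+1\le p\le\omega$. As in \cite{HKO}, $\Omega^k_{\con(q)}(X)$ consists of the constructible $k$-forms $\omega$ of class $C^q$ whose differential, computed on a dense open subanalytic set, extends to a constructible $C^q$-form $D\omega$. Only the $C^{q+1}$-structure of $X$ matters.

\begin{defn}
A function has \emph{log-degree $\le\ell$} if it is a finite sum of terms $f\log g_1\cdots\log g_m$ with $m\le\ell$ and with $f$ and $g_j>0$ subanalytic. We write $\Omega^k_\ell(X)$ for the space of $\omega\in\Omega^k_{\con(q)}(X)$ such that, in all charts, the coefficients of $\omega$ and $D\omega$ have log-degree $\le\ell$.
\end{defn}

The log-degree can be tested on a finite subanalytic partition. The complex $\Omega_0^\bullet$ is the subanalytic de Rham complex $\Omega^\bullet_{\sub(q)}$ of \cite{HKO}, and $\bigcup_\ell\Omega^\bullet_\ell=\Omega^\bullet_{\con(q)}$.

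From \cite[Proposition 1.5, Sections 3 and 4]{HKO} we use the following. Subanalytic $C^{q+1}$-partitions of unity exist. Pull-back by subanalytic $C^{q+1}$-maps commutes with $D$. Stokes' formula and the usual homotopy formula hold in $\Omega^\bullet_{\con(q)}$.

\section{Basic Results}

The first lemma keeps track of the log-degree in known arguments; compare \cite{LR2,CM,Ka}.

\begin{lemma}\label{int}
Let $f$ have log-degree $\le\ell$.
\begin{enumerate}
\item If $\lim_{u\to0^+}f(z,u)$ exists for all $z$, it has log-degree $\le\ell$. Hence so do the partial derivatives of $f$, if they exist.
\item Let $f$ be defined on an open set $U$. There is a closed nowhere dense subanalytic $Z\supset\partial U$ such that $f$ is analytic off $Z$ and, for each coordinate vector $e$, the function $\int_0^hf(z+\tau e)\,d\tau$ has log-degree $\le\ell$ on $\{|h|<\dist(z,Z)/2\}$.
\item If $f(z',\cdot)$ is integrable for all $z'$, then $\int f\,dz_n$ has log-degree $\le\ell+1$.
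\end{enumerate}
\end{lemma}

\begin{proof}
(1) After partitioning the $z$-space, the subanalytic functions occurring in $f$ have Puiseux expansions in $u$ with fixed leading exponents and denominators and with subanalytic coefficients. So $f=\sum a_{j,m}(z)u^{j/N}\log^mu$, with all $a_{j,m}$ of log-degree $\le\ell$. The limit is $a_{0,0}$.

(2) We may assume that $e$ is the last coordinate vector. On a band as in (P), $f$ is a sum of terms $A(z')u^\alpha(\log u)^mF(b,v_+,v_-)$. Here $v_\pm=b_\pm u^{\pm1/N}$, $F$ is analytic and $A$ has log-degree $\le\ell-m$. Let $Z$ contain the boundaries of the bands and the graphs of the centres. Then we integrate within one band from $u$ to $\lambda u$, where $1/2\le\lambda\le3/2$. This leads to the integrals
\[
\int_1^\lambda\tau^\alpha(\log\tau)^jF(b,\tau^{1/N}v_+,\tau^{-1/N}v_-)\,d\tau .
\]
They are analytic in $(\lambda,b,v_+,v_-)$ near the compact closure of the set of values that occur. Hence they are subanalytic.

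(3) Fix a small $\kappa>0$. Where $|v_+|\ge\kappa$, and likewise where $|v_-|\ge\kappa$, the variable $u$ changes by a bounded factor along each fibre, and the argument for (2) applies. On the rest we may assume, by compactness and after subdividing the base, that $F$ is a power series converging on a polydisc with centre $(b^0,0,0)$ which contains the closure of the range. Integrate term by term. For $\mu\ne0$, an antiderivative of $u^{\mu-1}\log^mu$ is $u^\mu\sum_{j\le m}c_{\mu,j}\log^ju$. The $c_{\mu,j}$ are bounded, because the exponents $\mu$ have bounded denominators. The terms with $\mu=0$ contribute the factor $\log^{m+1}u$. Thus we obtain an antiderivative of log-degree $\le\ell+1$, and (1) evaluates it at the end points.
\end{proof}

\begin{lemma}\label{markov}
Let $U\subset\R^n$ be open and subanalytic and $J\in\mathbb N$. Let $g$ be a subanalytic function and $M$ a finite-dimensional space of constructible functions on $U$. There are $C$ and a closed nowhere dense subanalytic $Z\supset\partial U$ such that the following holds for $j\le J$ and for all balls $B\subset U$, of radius $t$, whose double misses $Z$.
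\begin{enumerate}
\item $|\nabla^jg|\le C|g|\dist(\cdot,Z)^{-j}$ off $Z$, and $|g|$ varies at most by a factor $C$ on $B$.
\item $\sup_B|\nabla^jf|\le Ct^{-j}\sup_B|f|$ for all $f\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P), $|\partial_ng|\le C|g|/u$ on each band. Apply this in every coordinate direction, and then to the derivatives of $g$.

(2) We may assume that $M$ is spanned by terms $f_aL_a$, where $f_a$ is subanalytic and nowhere zero and $L_a$ is a product of logarithms. Use induction on the maximal number of factors in an $L_a$, and then on the number of terms attaining it. Let $f_1L_1$ be such a term and put $h=f/f_1$. The first derivatives of $h$ lie in a space covered by the induction, so $\sup_B|\nabla^jh|\le Ct^{1-j}\sup_B|\nabla h|$. Now use the interpolation inequality
\[
\sup_B|\nabla h|\le C\Bigl((\delta t)^{-1}\sup_B|h|+\delta t\sup_B|\nabla^2h|\Bigr),\qquad 0<\delta<1.
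\]
For small $\delta$ the last term can be absorbed. This proves the claim for $h$, and (1) for $f_1$ gives it for $f$.
\end{proof}

The next fact also appears in \cite[Proposition A.2]{LYZ}.

\begin{lemma}\label{holder}
A continuous constructible function $f$ on a closed ball $B$ is H\"older continuous.
\end{lemma}

\begin{proof}
Put $g=f(z)-f(\tilde z)$ and $\Delta=|z-\tilde z|^2$. Up to a nowhere dense set, $B\times B$ is a finite union of open pieces on which $g$ is a polynomial in $h_j^{\pm1}$ and $\log|h_j|$, with $h_j$ subanalytic, bounded, continuous and nowhere zero. By uniformization and resolution \cite{BM}, the closure of the graph of $(h_j)$ over a piece is the image of a compact analytic manifold on which $\Delta$ and the $h_j$ are locally monomials times units.

In local coordinates $v$ we get $g=\sum_Ig_I(v)(\log|v|)^I$, where each $g_I$ is an analytic function divided by a monomial. The function $g$ is continuous and vanishes with $\Delta$. Let $v_j\to0$ and use the linear independence of the $(\log|v|)^I$ over meromorphic germs. We find that $g_I$ is analytic, and divisible by $v_j$ whenever $I_j>0$ or $v_j$ divides $\Delta$. Hence $|g|\le C\prod_{v_j\mid\Delta}|v_j|^{1/2}$, which is bounded by a constant times a positive power of $\Delta$.
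\end{proof}

\section{Geometric Preparations}

To avoid repeated partitions we fix a $(2^{\aleph_0})^+$-saturated elementary extension $\RR$ of $\R_{\mathrm{an}}$. Subanalytic sets and functions always have \emph{real} parameters, and we use the same symbols for their extensions to $\RR$. For $a,b\in\RR$ we write $a\preceq b$ if $|a|\le C|b|$ for some real $C$. We write $a\prec b$ if $|a|\le c|b|$ for all real $c>0$, and $a\asymp b$ if $a\preceq b\preceq a$. An element $a\preceq1$ has a standard part $\operatorname{st}(a)\in\R$. A point of $\RR^n$ is \emph{generic} if it lies in no nowhere dense subanalytic set.

Let $u^*\in\RR^n$ have positive coordinates $u_j^*\prec1$. A \emph{monomial neighbourhood} of $u^*$ is a set
\[
V=\{u\in(0,\infty)^n:\ |u^{\beta_l}-c_l|<\delta\text{ for }l=1,\dots,M\}.
\]
Here $\delta>0$ is real, the $\beta_l\in\mathbb Q^n$ include the unit vectors, $(u^*)^{\beta_l}\preceq1$, and $c_l=\operatorname{st}((u^*)^{\beta_l})$. We shrink $V$ freely, by adding exponents and decreasing $\delta$. A function is \emph{monomial} if on some $V$ it equals $u^\alpha F(u^{\beta_1},\dots,u^{\beta_M})$, where $\alpha\in\mathbb Q^n$ and $F$ is analytic and non-zero at $(c_l)$.

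Products of monomial functions, and rational powers of their absolute values, are monomial. So is $G(g_1,\dots,g_N)$, if the $g_j$ are monomial or zero, $g_j(u^*)\preceq1$, and $G$ is analytic and non-zero at $\operatorname{st}g(u^*)$.

The following lemma combines preparation in all variables \cite[Section 3]{CM} with Parusi\'nski's idea of choosing Lipschitz centres \cite{Pa}.

\begin{lemma}\label{chart}
Let $z\in\RR^n$ be generic with $|z|\preceq1$. Let $U\ni z$ be subanalytic, and let $f_1,\dots,f_N$ be subanalytic functions on $U$ which are non-zero at $z$. Then there are a subanalytic bi-Lipschitz map $\Phi:\R^n\to\R^n$ and a monomial neighbourhood $V$ of $u^*=\Phi^{-1}(z)$ such that $\Phi(V)\subset U$ and all $f_j\circ\Phi$ are monomial.
\end{lemma}

\begin{proof}
We use induction on $n$. Write $\hat z_j$ for $z$ with the $j$-th coordinate omitted. We claim that there is an index $j$ with the following property: for every subanalytic $\vartheta$ there is a subanalytic Lipschitz function $\theta$ with
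\[
z_j-\theta(\hat z_j)\preceq z_j-\vartheta(\hat z_j).
\]
Otherwise choose a counterexample $\vartheta_j$ for each $j$, and cover the union of their graphs by Lipschitz hypersurfaces as in (L). If the one nearest to $z$ is a graph in direction $j$, it contradicts the choice of $\vartheta_j$. We may assume $j=n$.

Prepare the $f_j$ on a band containing $z$. Let $\vartheta_1,\dots,\vartheta_r$ be its centre, its finite boundary functions, and the constant $\operatorname{st}(z_n)$. Choose a Lipschitz $\theta$ with $z_n-\theta\preceq z_n-\vartheta_l$ for all $l$, everything being evaluated at $z'$. Put $u_n=\pm(z_n-\theta)$, with the sign making it positive at $z$.

We can arrange that $u_n\not\asymp\theta-\vartheta_l$ for all $l$. Indeed, suppose $u_n\asymp\theta-\vartheta_l$. Then $\tilde\theta=\theta+\lambda(\theta-\vartheta_l)$ satisfies $z_n-\tilde\theta\prec u_n$ for a suitable real $\lambda$. Replace $\theta$ by a Lipschitz function at least as close as $\tilde\theta$. Then $u_n\prec\theta-\vartheta_l$ for all $l$.

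Apply the induction hypothesis at $z'$ to the base of the band, the functions $A,b,b_\pm$ from (P), and the $\theta-\vartheta_l$. Those which vanish at $z'$ can be taken to vanish identically. Adjoin the coordinate $u_n$. Each
\[
z_n-\vartheta_l=\pm u_n+(\theta-\vartheta_l)
\]
is its dominant summand times $1+g$, where $g$ is monomial or zero and $g(u^*)\prec1$. So it is monomial, and in particular of constant sign on a small $V$. Hence $\Phi(V)$ lies in the band, and (P) shows that the $f_j\circ\Phi$ are monomial.
\end{proof}

\begin{prop}\label{generic}
Let $z\in\RR^n$ be generic with $|z|\preceq1$. Let $\rho$ be a closed form of positive degree and of log-degree $\le\ell$ on an open subanalytic $U\ni z$. Suppose $|\rho|\le h$ on $U$, with $h$ subanalytic and $h(z)\preceq1$. Then on a smaller open subanalytic set containing $z$ there is an analytic form $\sigma$ of log-degree $\le\ell$ with $d\sigma=\rho$ and $|\sigma|\le Ch$.
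\end{prop}

\begin{proof}
We may assume $h(z)\neq0$. Apply Lemma~\ref{chart} to $h$, the coordinate functions, and the subanalytic functions occurring in $\rho$. As $\Phi$ is bi-Lipschitz and analytic on $V$, we may replace $\rho$ by $\Phi^*\rho$. Then $h$ is comparable to some $u^\gamma$, and we may take $\gamma$ among the $\beta_l$. The coefficients of $\rho$ are sums of terms $u^\alpha(\log u)^IF(u^\beta)$ with $|I|\le\ell$, where $u^\beta=(u^{\beta_l})_l$. We take $\delta$ so small that all $F$ are analytic near the closed polydisc of radius $\delta$ about $(c_l)$.

There is $\lambda\in\mathbb Z^n$ with $\langle\lambda,\beta_l\rangle=0$ if $c_l>0$, and $\langle\lambda,\beta_l\rangle>0$ if $c_l=0$. Otherwise, by the theorem of the alternative, there would be a rational relation $\sum m_l\beta_l=0$ in which the $m_l$ with $c_l=0$ are non-negative and not all zero. This would give $1=\prod(u^*)^{m_l\beta_l}\prec1$. Multiplying $\lambda$ by an integer, we make all $\langle\lambda,\beta_l\rangle$ and $\langle\lambda,\alpha\rangle$ integral.

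For $0<\tau\le1$ the map $\varphi_\tau(u)=(\tau^{\lambda_j}u_j)_j$ sends $V$ into itself and does not increase $u^\gamma$. Also $|d\varphi_\tau|\le\tau$ and $|\partial_\tau\varphi_\tau|\le C$. Therefore
\[
\sigma=\int_0^1\iota_{\partial_\tau}\varphi^*\rho\;d\tau
\]
has an integrand bounded by $Cu^\gamma$.

The coefficients of the integrand are sums of terms
\[
\tau^m(\log\tau)^j\,u^\alpha(\log u)^I\,G(\tau,u^\beta),\qquad m\in\mathbb Z,\quad j+|I|\le\ell,
\]
with $G$ analytic near the product of $[0,1]$ and the closed polydisc. Expand $G$ in $\tau$. The negative powers of $\tau$ cancel, because the integrand is bounded. So we may assume $m\ge0$. Then $\int_0^1\tau^m(\log\tau)^jG\,d\tau$ is analytic near the closed polydisc. Hence $\sigma$ has log-degree $\le\ell$, and we may differentiate under the integral sign. As $\varphi_\tau^*\rho\to0$ for $\tau\to0$, we obtain $d\sigma=\rho$.
\end{proof}

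\section{Approximation on Balls}

In this section and the next we fix $\ell$ and a rational $\varepsilon\in(0,1)$, and put $s=q+\varepsilon$. A \emph{form} is an element of $\Omega_\ell^\bullet(U)$ for some open subanalytic $U\subset\R^n$.

\subsection{Estimates}
A form $\alpha$ is \emph{$r$-small} on a set $A$ if for $j\le q$ and $\zeta,\zeta'\in A$
\[
|\nabla^j\alpha(\zeta)|\le Cr^{s-j},\qquad |\nabla^j\alpha(\zeta)-\nabla^j\alpha(\zeta')|\le Cr^{q-j}|\zeta-\zeta'|^\varepsilon .
\]
We say \emph{bounded} for $1$-small. A map $\phi$ is \emph{$r$-regular} if $|\nabla^j\phi|\le Cr^{1-j}$ for $1\le j\le q+2$. These notions are used for families of sets and radii, with one constant $C$. On a convex set, the first inequality for $j\le q+1$ implies $r$-smallness. We also have two rules.

\smallskip\noindent\textbf{(R1)} If $\phi$ is $r$-regular on a convex set $B$ and $\alpha$ is $r$-small on $\phi(B)$, then $\phi^*\alpha$ is $r$-small on $B$. This is the chain rule, after rescaling to $r=1$.

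\smallskip\noindent\textbf{(R2)} Let $w\ge0$ be Lipschitz. Suppose that $\alpha$ is $w(\zeta)$-small on $B(\zeta,cw(\zeta))$ for all $\zeta\in A$ with $w(\zeta)>0$. Then $\alpha$ is $r$-small on $A\cap\{0<w\le r\}$. Indeed, either two given points lie in one of these balls, or the second inequality follows from the first. If $A$ is open, the extension of $\alpha$ by zero to $A\cap\{w=0\}$ is $C^q$ and satisfies the same bounds.

\subsection{Balls}
A statement about a real tuple, involving forms and constants chosen in advance, \emph{holds at} $a\in\RR^N$ if it is true for all real points of some subanalytic set containing $a$. Every subanalytic condition satisfied by $a$ can be imposed on that set. Entries of $a$ which do not occur in the statement can be dropped, by projecting the set. Suppose that such a statement, for suitable forms and constants, holds at each point of a set definable in $\RR$. By saturation, finitely many subanalytic sets, forms and constants then suffice.

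A \emph{ball} is a pair $(z,t)\in\RR^n\times\RR$ with $|z|\preceq1$ and $0<t\preceq1$. A property holds \emph{on $(z,t)$} if, for some real $c>0$, the statement that it is satisfied on $B(z,ct)$ holds at $(z,t)$. So $t$ matters only up to $\asymp$. \emph{Small on $(z,t)$} means $t$-small on $(z,t)$.

A ball $(z,t)$ is \emph{generic} if $\dist(z,Z)\succeq t$ for every nowhere dense subanalytic $Z$. In that case each subanalytic set containing $z$ contains some $B(z,ct)$, constructible functions are analytic on $(z,t)$, and Lemma~\ref{markov} applies there.

Write $z=(x,y)\in\RR^i\times\RR^{n-i}$. A \emph{section} for $(z,t)$ is a subanalytic map $\xi(x)$ such that
\[
(x,t)\text{ is generic},\qquad |y-\xi(x)|\prec t,\qquad |\nabla\xi(x)|\preceq1 .
\]
We allow $i=0$ and $i=n$. By Lemma~\ref{markov}, the shear $(x,y)\mapsto(x,y-\xi(x))$ and its inverse are then $t$-regular.

\emph{Every ball has a section, after a permutation of the coordinates.} Indeed, choose a subanalytic $S$ of least dimension $i$ with $\dist(z,S)\prec t$. By (L) we may take for $S$ the graph of a Lipschitz map $\xi$. If $\dist(x,Z)\prec t$ for a nowhere dense $Z\subset\R^i$, the graph of $\xi|_Z$ would contradict minimality.

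\subsection{Taylor expansion along a section}
Let $\xi$ be a section for $(z,t)$ and put $\pi(x,y)=(x,\xi(x))$. Let $T\alpha$ arise from $\alpha$ by replacing each coefficient by its Taylor polynomial of order $q$ in $y$ at $y=\xi(x)$. On forms which are polynomial in $y$, let $K$ be the homotopy operator of $(x,\xi+\tau(y-\xi))$, so that $dK+Kd=1-\pi^*$. Both operators preserve the log-degree, the first by Lemma~\ref{int}(1). Put
\[
\Pi\alpha=T\alpha+K(TD\alpha-dT\alpha).
\]
For $i=n$ this is the identity.

\begin{lemma}\label{taylor}
Let $\alpha$ and $D\alpha$ be bounded on $(z,t)$. The following holds on $(z,t)$.
\begin{enumerate}
\item We have $d\Pi\alpha=\Pi D\alpha$. The form $\alpha-\Pi\alpha$ is small, and its $q$-jet vanishes along the graph of $\xi$. Hence, for $r\le t$, it is $r$-small where $|y-\xi(x)|\le r$.
\item If $\alpha$ is closed, small and of positive degree, then $\Pi\alpha$ has a small primitive.
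\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $E=TD\alpha-dT\alpha$. Then $\pi^*E=\pi^*D\alpha-d\pi^*\alpha=0$. Hence
\[
d\Pi\alpha=dT\alpha+E-KdE=TD\alpha-KdTD\alpha=\Pi D\alpha .
\]
The form $\alpha-T\alpha$ is $C^q$ and $o(|y-\xi|^q)$, so its $q$-jet vanishes along the graph. It follows that $E=O(|y-\xi|^q)$ and $KE=O(|y-\xi|^{q+1})$. This proves the assertion on jets.

Let $P$ be the Taylor polynomial of $\alpha$ of order $q$, in all variables, at the centre of the ball. Then $\alpha-P$ is small, and
\[
|\nabla^j(D\alpha-dP)|\le Ct^{s-1-j}\qquad(j\le q).
\]
For $j=q$ this uses that $D\alpha$ is bounded. View $T(\alpha-P)$ and $T(D\alpha-dP)$ as polynomials in $y-\xi(x)$. Their coefficients lie in a finite-dimensional space of constructible functions of $x$ which does not depend on $P$. By Lemma~\ref{markov}(2), their $j$-th derivatives are $O(t^{s-j})$ and $O(t^{s-1-j})$ respectively, for $j\le q+2$. Since $T$ fixes $P$ and $dP$, we have $E=T(D\alpha-dP)-dT(\alpha-P)$. The operator $K$ gains a factor $y-\xi$, so $|\nabla^jKE|\le Ct^{s-j}$ for $j\le q+1$. Thus
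\[
\alpha-\Pi\alpha=(\alpha-P)-T(\alpha-P)-KE
\]
is small. The last assertion follows from Taylor's formula.

(2) We have $\Pi\alpha=dK\Pi\alpha+\pi^*\alpha$, and $K\Pi\alpha$ is small by (1) and (R1). View $\pi^*\alpha$ as a closed form $\rho$ in the variables $x$. The estimate $|\rho(x)|\le Ct^s$ is valid on a subanalytic set $A\ni(x,t)$. Apply Proposition~\ref{generic} with
\[
h(x')=\inf\{C{t'}^{s}:(x',t')\in A\}.
\]
It gives a primitive $\sigma$ of $\rho$ with $|\sigma|\le Ch$. Since $(x,t)$ is generic and $h(x)\preceq t^s$, Lemma~\ref{markov} shows that $\sigma$ is small on $(x,t)$.
\end{proof}

\begin{cor}\label{small}
If a closed form $\omega$ of positive degree is small on a ball and has a bounded primitive $\eta$ there, then it has a small primitive there.
\end{cor}

\begin{proof}
Choose a section, and add $\eta-\Pi\eta$ to a small primitive of $\Pi\omega$.
\end{proof}

\begin{prop}\label{approx}
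Let $\omega$ be a closed form of positive degree which is small on $(z,t)$, and let $0<r\preceq t$.
\begin{enumerate}
\item Suppose $\dist(z,S)\preceq r$ for some nowhere dense subanalytic $S$. Then there is a $t$-small form $\eta$ on $(z,r)$ such that $\omega-D\eta$ is small on $(z,r)$.
\item If $(z,r)$ is generic, then $\omega$ has a $t$-small primitive on $(z,r)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. The conclusion of (1) is trivial if $r\asymp t$.

(1) Use a second induction on $i=\dim S$. By (L) we may assume that $S$ is the graph of a Lipschitz map $\xi$ on $\R^i$. If $\dist(x,Z)\preceq r$ for some nowhere dense $Z\subset\R^i$, we replace $S$ by the graph over $Z$ and are done. So assume $\dist(x,Z)\succ r$ for all such $Z$, and $t\succ r$.

Take $Z$ as in Lemma~\ref{markov}(1) for the derivatives of $\xi$, and put $w=\min(t,\dist(x,Z))$. By the induction on $i$, or trivially if $w=t$, we can subtract the differential of a $t$-small form to make $\omega$ small on $(z,w)$. So we may replace $t$ by $w$. Now $\xi$ is $t$-regular, and by (R1) a shear reduces us to $\xi=0$.

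By saturation there is $r'$ with $r\prec r'\le t$ such that $(x,r')$ is generic. Then $0$ is a section for $(z,r')$. By Lemma~\ref{taylor}(1), $\omega-\Pi\omega$ is small on $(z,r)$, and $\Pi\omega$ is $t$-small on $(z,r')$. Write $\Pi\omega=dK\Pi\omega+\pi^*\omega$. The form $K\Pi\omega$ is $t$-small. The pull-back of $\omega$ to $\{y=0\}$ is small on $(x,t)$. By (2) in dimension $i<n$, it has a $t$-small primitive $\sigma$ on $(x,r')$. Take $\eta=K\Pi\omega+\sigma$.

(2) Let $S$ be a set as in Lemma~\ref{int}(2) for all coefficients of $\omega$. Put $w=\min(t,\dist(z,S))$, so that $w\succeq r$. By (1) there is a $t$-small $\eta_1$ on $(z,w)$ such that $\omega_1=\omega-D\eta_1$ is small on $(z,w)$. Choose a section $\xi$ for $(z,w)$. Then
\[
\omega=d\Pi\eta_1+\Pi\omega_1+(\omega-\Pi\omega).
\]
By Lemma~\ref{taylor}, $\Pi\eta_1$ is $t$-small and $\Pi\omega_1$ has a small primitive.

The last summand is closed, analytic and small, and it vanishes along the graph of $\xi$. Deform the identity to $\pi$ by moving the coordinates $y_j$ linearly to $\xi_j(x)$, one after the other. These homotopies consist of $w$-regular maps, so their homotopy operators give a small primitive of $\omega-\Pi\omega$. Up to subanalytic factors, its coefficients are sums of integrals of coefficients of $\omega-\Pi\omega$ along coordinate segments in $B(z,cw)$. They have log-degree $\le\ell$, by the choice of $S$ and because $\Pi\omega$ is polynomial in $y$.
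\end{proof}

\section{The Poincar\'e Lemma}

The following lemma is the gluing step. The cut-off functions enter only through the maps by which we pull back.

\begin{lemma}\label{glue}
Let $\xi$ be a section for $(z,t)$ with $i<n$. Let $a\ge0$ be a subanalytic function on the base with $a(x)\prec t$, and put $w(x',y')=|y'-\xi(x')|+a(x')$. Let $\omega$ be a closed form of positive degree which is small on $(z,t)$ and whose $q$-jet vanishes along the graph of $\xi$.

Suppose that, for some real $c>0$, $\omega$ has a bounded primitive on $(\zeta,w(\zeta))$ for every $\zeta\in\RR^n$ with $|\zeta-z|<ct$ and $w(\zeta)>0$. Then $\omega$ has a small primitive on $(z,t)$.
\end{lemma}

\begin{proof}
By Taylor's formula $\omega$ is small on each $(\zeta,w(\zeta))$. By Corollary~\ref{small} it has a small primitive there. After a shear we may therefore assume $\xi=0$, keeping these small primitives. We now write $(x,y)$ for the running coordinates. We work on the product of a base ball and a ball $\{|y|<ct\}$, and decrease $c$ when necessary. On the base ball $a$ is either zero or positive, and $w=|y|+a$ is Lipschitz.

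\smallskip\noindent\emph{Step 1: primitives on sectors.}
By saturation there are a real $\delta_0>0$, finitely many subanalytic sets $A_\nu$ covering the points with $w>0$, and forms $\eta_\nu$, with the following property. For $\zeta\in A_\nu$, the form $\eta_\nu$ is a $w(\zeta)$-small primitive of $\omega$ on $B(\zeta,\delta_0w(\zeta))$.

Fix a real $\delta>0$ much smaller than $\delta_0$. Choose unit vectors $e_1,\dots,e_M\in\R^{n-i}$ and a semialgebraic $C^{q+2}$-partition of unity $(\chi_\mu)$ on the unit sphere, with $\chi_\mu$ supported within distance $\delta/2$ of $e_\mu$. By cell decomposition there are subanalytic functions
\[
\delta a=r_0<r_1<\dots<r_N<r_{N+1}=\infty
\]
on the base ball such that, for each $\mu$ and $j$, the points $(x,ue_\mu)$ of our domain with $r_j(x)<u<r_{j+1}(x)$ lie in a single $A_\nu$. Finite $r_j\succeq t$ are discarded by decreasing $c$. Call the corresponding primitive $\eta_{j,\mu}$, and put
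\[
P_{j,\mu}=\bigl\{(1-\delta)r_j<|y|<(1+\delta)r_{j+1},\ \bigl|y/|y|-e_\mu\bigr|<\delta\bigr\}.
\]
For $\zeta\in P_{j,\mu}$, the ball $B(\zeta,\delta w(\zeta))$ lies in one of the above balls for $\eta_{j,\mu}$. By (R2), $\eta_{j,\mu}$ is $r$-small on $P_{j,\mu}\cap\{w\le r\}$ for every $r$. If $a>0$, then the points $(x,0)$ also lie in a single $A_\nu$. This gives a primitive $\eta_*$ on $\{|y|<2\delta a\}$ with the same property.

\smallskip\noindent\emph{Step 2: radial maps.}
Choose a non-decreasing semialgebraic $C^{q+2}$-function $\psi$ on $[0,\infty)$ with $\psi(u)=u$ for $u\le1$, with $\psi(u)\le u$ and $\psi<1+\delta$, and which is constant for $u\ge2$. Put $R_j=r_j\psi(|y|/r_j)$ and $R_{N+1}=|y|$. If $a=0$, put $R_0=0$. For $0\le j\le N$ and $0\le\mu\le M$ define
\[
R_{j,\mu}=R_j+(\chi_1+\dots+\chi_\mu)(y/|y|)\cdot(R_{j+1}-R_j),\qquad
\phi_{j,\mu}(x,y)=\bigl(x,\,R_{j,\mu}\,y/|y|\bigr).
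\]
Then $\phi_{j,M}=\phi_{j+1,0}$ and $\phi_{N,M}=\mathrm{id}$. None of these maps increases $|y|$, and $\phi_{j,\mu}$ is the identity where $|y|\le r_j$. In particular all of them are the identity where $|y|\le\delta a$.

By Lemma~\ref{markov}(1) we have $|\nabla^lr_j|\le Cr_jt^{-l}$. So the $l$-th derivatives of $R_{j,\mu}/|y|$ are $O(|y|^{-l})$ for $l\le q+2$. Hence each $\phi_{j,\mu}$ is $w(\zeta)$-regular on $B(\zeta,c'w(\zeta))$, for a fixed small $c'>0$.

\smallskip\noindent\emph{Step 3: telescoping.}
The maps $\phi_{j,\mu-1}$ and $\phi_{j,\mu}$ agree outside the set $L$ below, and we consider its neighbourhood $O$:
\[
L=\bigl\{|y|\ge r_j,\ \bigl|y/|y|-e_\mu\bigr|\le\delta/2\bigr\},\qquad
O=\bigl\{|y|>(1-\delta)r_j,\ \bigl|y/|y|-e_\mu\bigr|<\delta\bigr\}.
\]
Suppose first that $r_j>0$. Then both maps send $O$ into $P_{j,\mu}$. So
\[
\beta_{j,\mu}=\phi_{j,\mu}^*\eta_{j,\mu}-\phi_{j,\mu-1}^*\eta_{j,\mu}
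\]
is defined on $O$ and vanishes outside $L$. Extend it by zero to $\{w>0\}$. Then
\[
D\beta_{j,\mu}=\phi_{j,\mu}^*\omega-\phi_{j,\mu-1}^*\omega .
\]
If $c'$ is small, each ball $B(\zeta,c'w(\zeta))$ either misses $L$ or lies in $O$. By Step 1 and (R1), $\beta_{j,\mu}$ is $w(\zeta)$-small on it.

If $a=0$ and $j=0$, the two maps may also take values in $\{y=0\}$. There we put $\eta_{0,\mu}=0$. Replace each of the two radii $R$ by $R+\kappa(R_1-R)$ with real $0<\kappa<1$. The argument above then gives bounds independent of $\kappa$. Letting $\kappa\to0$, we see that $\beta_{0,\mu}$ is $C^q$ and satisfies the same bounds. The formula for $D\beta_{0,\mu}$ still holds. Indeed, on $\{R>0\}$ pull-back commutes with $D$, and on the interior of $\{R=0\}$ the pull-backs of $\eta_{0,\mu}$ and of $\omega$ both vanish.

Summing, we get $\omega=\phi_{0,0}^*\omega+D\sum\beta_{j,\mu}$. The first term is zero if $a=0$, and it equals $D\phi_{0,0}^*\eta_*$ if $a>0$. So we have a primitive on $\{w>0\}$ which is $w(\zeta)$-small on each $B(\zeta,c'w(\zeta))$. It is built from pull-backs by subanalytic maps, so it has log-degree $\le\ell$. By (R2) it extends to a small primitive on $(z,t)$.
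\end{proof}

\begin{thm}[Poincar\'e Lemma]\label{poincare}
Let $U\subset\R^n$ be open and subanalytic, let $k\ge1$, and let $\omega\in\Omega^k_\ell(U)$ be closed. Then every point of $U$ has a subanalytic open neighbourhood $U'$ with $\omega|_{U'}\in D\,\Omega_\ell^{k-1}(U')$.
\end{thm}

\begin{proof}
After shrinking $U$, Lemma~\ref{holder} allows us to choose $\varepsilon$ so that $\omega$ is bounded on $U$. We consider balls $(z,t)$ with $t\le1$ and with $z$ in (the extension of) a compact subanalytic subset of $U$. Call such a ball \emph{good} if $\omega$ has a bounded primitive on it. We prove the following by descending induction on $i$.
\begin{itemize}
\item[$(G_i)$] If $\dist(z,S)\ge t$ for all subanalytic $S$ with $\dim S<i$, then $(z,t)$ is good.
\end{itemize}
The theorem is $(G_0)$ for real $z$ and $t=1$. As $\omega$ is small on $(z,1)$, statement $(G_n)$ follows from Proposition~\ref{approx}(2).

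Assume $(G_{i+1})$, and let $(z,t)$ be as in $(G_i)$. Choose a compact subanalytic $A\subset U$ whose interior contains the standard part of $z$. The good balls form a union of subanalytic sets. So by saturation there is a single subanalytic $Z$ with $\dim Z\le i$ such that
\begin{equation}\label{away}
(\zeta,r)\text{ is good whenever }\zeta\in A\text{ and }r\preceq\dist(\zeta,Z).
\end{equation}
We may thus assume $\dist(z,Z)\prec t$. By (L) there is, after a permutation, a Lipschitz map $\xi$ on $\R^i$ with $|y-\xi(x)|\prec t$.

Apply the hypothesis of $(G_i)$ to the graphs of $\xi$ over nowhere dense sets $Z'\subset\R^i$. It gives a single real $c_0>0$ with $\dist(x,Z')\ge2c_0t$ for all $Z'$. So $(x',r)$ is generic whenever $|x'-x|\le c_0t$ and $r\preceq t$. Over $B(x,c_0t)$, the set $Z$ is a finite union of graphs of analytic maps $\xi_l$. Apply Lemma~\ref{markov}(1) to the differences $\xi_l-\xi$. The graphs with $|\xi_l-\xi|\succeq t$ stay at distance $\succeq t$ from a smaller ball about $z$, and we discard them. The others have bounded derivative. Hence there is a small real $c_1>0$ such that every $\zeta=(x',y')$ with $|\zeta-z|\le c_1t$ lies in $A$ and satisfies
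\[
\dist(\zeta,Z)\succeq\min\bigl(t,\ \min_l|y'-\xi_l(x')|\bigr).
\]

We show that all balls $(\zeta,r)$ with $|\zeta-z|+r\le c_1t$ are good; the ball $(z,c_1t)$ is one of them. We use induction on the cardinality of
\[
J(\zeta,r)=\{l:\ |y'-\xi_l(x')|\prec r\}.
\]
If $J=J(\zeta,r)$ is empty, \eqref{away} applies. Otherwise choose $j\in J$. Then $\xi_j$ is a section for $(\zeta,r)$. Put $a=\max_{l\in J}|\xi_l-\xi_j|$, so that $a(x')\prec r$, and define $w$ from $\xi_j$ and $a$ as in Lemma~\ref{glue}.

Let $|\zeta'-\zeta|<cr$, with $c$ small, and let $w(\zeta')>0$. The ball $(\zeta',w(\zeta'))$ again belongs to our class. Since the $\xi_l$ are Lipschitz, $J(\zeta',w(\zeta'))\subset J$. The inclusion is strict, because otherwise both summands of $w(\zeta')$ would be $\prec w(\zeta')$. By induction, $(\zeta',w(\zeta'))$ is good.

By Proposition~\ref{approx}(1) there is a bounded $\eta_1$ on $(\zeta,r)$ such that $\omega_1=\omega-D\eta_1$ is small there. Form $\Pi$ with respect to $\xi_j$. By Lemma~\ref{taylor}(2), $\Pi\omega_1$ has a small primitive $\eta_2$. The form
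\[
\omega-D\eta_1-D\eta_2=\omega_1-\Pi\omega_1
\]
then satisfies all hypotheses of Lemma~\ref{glue}. Hence $(\zeta,r)$ is good.
\end{proof}

\section{The De Rham Theorem}

\begin{lemma}\label{homotopy}
There is a subanalytic $C^{q+1}$-map $h:X\times\R\to X$ such that $h_0=\mathrm{id}$ and $h_1(X)$ is relatively compact.
\end{lemma}

\begin{proof}
The manifold $X$ embeds subanalytically in a Euclidean space \cite[Section 1]{HKO}. Triangulate it \cite[Chapter 8]{vdD}, and retract it onto the union of those closed simplices of the barycentric subdivision which it contains. This gives a continuous subanalytic $h$ with $h_\tau=\mathrm{id}$ for $\tau\le1/2$ and with $h_1(X)$ inside a relatively compact open subanalytic set $W$.

We smooth $h$ chart by chart. Cover $X\times\R$ by finitely many closed subanalytic sets $A_j$, with closed subanalytic neighbourhoods $A_j'$ that are mapped into charts $U_j$. In the chart $U_j$, replace $h$ by $h+\chi(g-h)$. Here $\chi$ is a subanalytic $C^{q+1}$-function supported in the interior of $A_j'\cap\{\tau>0\}$ and equal to $1$ near $A_j\cap\{\tau\ge1/3\}$. The map $g$ is a subanalytic $C^{q+1}$-approximation of $h$. It exists within any positive continuous subanalytic error, by \cite{VV} and a partition of unity. For a small error the conditions $h(A_l')\subset U_l$ and $h_1(X)\subset W$ persist. Smoothness is never lost at a point where it already holds, so the final map is $C^{q+1}$.
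\end{proof}

As in \cite[Section 6]{HKO}, periods are taken over subanalytic $C^1$-cycles. These compute singular homology.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a globally subanalytic $C^p$-manifold of dimension $n$, where $1\le p\le\omega$. Let $q<p$ be finite and let $\ell\in\mathbb N_0$.
\begin{enumerate}
\item Every class in $H^k(X,\R)$ is represented by a closed form in $\Omega^k_0(X)$.
\item If $X$ is compact, integration induces an isomorphism $H^\bullet(\Omega_\ell^\bullet(X))\cong H^\bullet(X,\R)$.
\item For arbitrary $X$, every closed form in $\Omega^k_\ell(X)$ with vanishing periods lies in $D\,\Omega^{k-1}_{\ell+1}(X)$.
\item If $X$ is not compact and $1\le k\le n$, there is a closed form in $\Omega^k_\ell(X)$ with vanishing periods which does not lie in $D\,\Omega_\ell^{k-1}(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal F_\ell^\bullet$ be the complex of sheaves, for the usual topology of $X$, of forms which locally belong to $\Omega_\ell^\bullet$. These sheaves are fine, being modules over the locally subanalytic $C^{q+1}$-functions. By Theorem~\ref{poincare} they resolve the constant sheaf $\R$. By Stokes' formula, integration is a morphism from this resolution to the one by singular cochains on subanalytic $C^1$-simplices. As in the classical case \cite[Chapter 5]{Wa}, it induces
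\[
H^\bullet(\mathcal F^\bullet_\ell(X))\cong H^\bullet(X,\R).
\]
If $X$ is compact, then $\mathcal F_\ell^\bullet(X)=\Omega_\ell^\bullet(X)$. This proves (2).

Let $h$ be as in Lemma~\ref{homotopy}. Then $h_1^*$ maps $\mathcal F^\bullet_\ell(X)$ into $\Omega_\ell^\bullet(X)$ and preserves periods. For $\ell=0$ this proves (1).

If $\omega$ is as in (3), then $\omega=D\alpha$ with $\alpha\in\mathcal F_\ell^{k-1}(X)$. The homotopy formula gives
\[
\omega=D\Bigl(h_1^*\alpha-\int_0^1\iota_{\partial_\tau}h^*\omega\;d\tau\Bigr).
\]
The integral has log-degree $\le\ell+1$ by Lemma~\ref{int}(3). This proves (3).

For (4), choose a subanalytic curve $\gamma:[1,\infty)\to X$ which leaves every compact set. Passing to a tail, we may assume that it lies in a chart, is analytic there, and has $\gamma_1'\ne0$. On $\Delta=\{u\in\R^k:1\le u_j\le u_1\text{ for all }j\}$ define, in this chart,
\[
f(u)=\gamma(u_1)+cu_1^{-N}(0,1/u_2,\dots,1/u_k,0,\dots,0).
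\]
For small $c$ and large $N$ this is a proper map to $X$. Near its image, the $u_j$ are positive, analytic, subanalytic functions of the coordinates. A partition of unity therefore gives a subanalytic $C^{q+1}$-map $g:X\to(0,\infty)^k$ with $g\circ f=\mathrm{id}$. The form
\[
\omega=g^*\bigl(d(\log^{\ell+1}u_1)\wedge d\log u_2\wedge\dots\wedge d\log u_k\bigr)
\]
is exact and lies in $\Omega^k_\ell(X)$. With $\Delta_t=\Delta\cap\{u_1\le t\}$ we have
\[
\int_{\Delta_t}f^*\omega=\frac{\ell+1}{\ell+k}\log^{\ell+k}t .
\]
Suppose $\omega=D\eta$ with $\eta\in\Omega_\ell^{k-1}(X)$. Then this integral equals $\int_{\partial\Delta_t}f^*\eta$, which is a sum of $(k-1)$-fold integrals. By Lemma~\ref{int}(3) it has log-degree $\le\ell+k-1$ as a function of $t$. So its expansion at infinity contains no higher power of $\log t$, a contradiction.
\end{proof}

\begin{cor}
For every finite $q<p$, the period map $H^\bullet_{\mathrm{dR},\sub(q)}(X)\to H^\bullet(X,\R)$ is surjective. It is an isomorphism if and only if $X$ is compact.
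\end{cor}

The regularity of the primitives cannot be improved, even locally.

\begin{ex}\label{nogain}
The subanalytic form
\[
\omega=x^{3q+4}(y^2+x^6)^{-1/2}\,dx\wedge dy
\]
on $\R^2$ is $C^q$, but it has no subanalytic $C^{q+1}$-primitive near the origin.
\end{ex}

\begin{proof}
The coefficient is analytic off the origin and homogeneous of degree $3q+1$ for the weights $(1,3)$. So it is $C^q$.

Let $a\,dx+b\,dy$ be a subanalytic primitive. Fix an irrational $\mu<3$ with $\mu(q+2)>3q+5$. By (P), near the curve $y=x^\mu$, $x\to0^+$, subanalytic functions have convergent expansions $\sum c_{\alpha\beta}x^\alpha y^\beta$ with rational exponents. These can be differentiated termwise. The numbers $\alpha+\mu\beta$ are distinct and tend to infinity.

The expansion of $\partial_xb-\partial_ya$ contains $x^{3q+4}y^{-1}$, and that of $\partial_ya$ has no term with $y^{-1}$. Hence $b$ contains $x^{3q+5}y^{-1}$, and $\partial_y^{q+1}b$ contains $x^{3q+5}y^{-q-2}$. So $\partial_y^{q+1}b$ is unbounded along the curve.
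\end{proof}

\begin{finrem}
\begin{enumerate}
\item Theorem~\ref{poincare} is local. It therefore also gives the de Rham theorem for locally subanalytic $C^q$-forms on every paracompact real analytic manifold, compact or not.
\item The gluing in Lemma~\ref{glue} uses maps of finite regularity. We make no claim about analytic forms on non-compact manifolds.
\end{enumerate}
\end{finrem}

\end{document}
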